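\documentclass[11pt, reqno]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\DeclareMathOperator{\supp}{supp}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{deffacts}[theorem]{Definitions and facts}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Dual Product Formula\\ for Continuous Association Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voit proved that the characters in the Plancherel support of a commutative hypergroup satisfy a positive dual product formula whenever the hypergroup belongs to a continuous association scheme with the translation property (T2).

In this paper we give a short proof of this theorem, including its assertions on the supports of the dual convolutions. The proof rests on one identity: a convolution square times a diagonal matrix coefficient of the scheme is an integral of diagonal matrix coefficients. The same identity yields Voit's extension of the theorem to two schemes on the same spaces. From harmonic analysis we use only the Plancherel theorem and basic properties of the Fourier transform.
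\end{abstract}

\section{Introduction}

This paper is about products of characters of the hypergroups which come from association schemes. Our argument is most easily seen for finite schemes, so we begin with these; see \cite{BI} for the background.

Let $X$ be a finite set and $\pi:X\times X\to D$ the class map of a commutative association scheme. For $h\in D$, let $T_h$ be the adjacency matrix of $\pi^{-1}(h)$ divided by its valency. The $T_h$ are commuting normal matrices. Their products define a hypergroup structure on $D$, whose characters are the joint eigenvalues of the $T_h$. The Krein conditions say that the product of two characters $\alpha,\beta$ is a convex combination of characters.

To see this, write $\alpha(h)=\langle T_hw,w\rangle$ with a joint eigenvector $w$ of norm $1$. The matrix $(\beta(\pi(x,y)))_{x,y}$ is a positive multiple of a primitive idempotent, so it has a Gram representation $\beta(\pi(x,y))=\sum_z\overline{g_z(x)}\,g_z(y)$. As $T_h(x,y)=0$ unless $\pi(x,y)=h$, we get
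\begin{equation}\label{finite}
\alpha(h)\beta(h)=\sum_z\langle T_h(g_zw),\,g_zw\rangle\qquad(h\in D).
\end{equation}
Expanding the vectors $g_zw$ in an orthonormal basis of joint eigenvectors gives the claim.

Voit extended the Krein conditions to infinite discrete schemes in \cite{V4} and to continuous association schemes (CAS) in \cite{V5}. In a CAS the spaces $X,D$ are locally compact and the $T_h$ are Markov operators. Theorem 6.9 of \cite{V5} concerns commutative CAS with a translation property called (T2). It states that for all $\alpha,\beta$ in the support $S$ of the Plancherel measure,
$$\alpha(h)\beta(h)=\int_S\gamma(h)\,d\mu(\gamma)\qquad(h\in D)$$
with a unique probability measure $\mu$, and that $\supp\mu$ contains the positive character of $S$ when $\beta=\bar\alpha$. Theorem 7.1 of \cite{V5} allows $\alpha$ and $\beta$ to come from two different schemes. We know of no other proofs in this generality.

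The proof in \cite{V5} turns both characters into positive definite kernels on $X\times X$ and multiplies these by Schur's theorem. It then passes from kernels to operators and transports positivity back to $D$ (Lemmas 6.2 and 6.8 there). Bochner's theorem gives $\mu$, and two further arguments, based on \cite{V2} and \cite{V3}, give the assertions on its support. The case of two schemes needs in addition a discretization by step functions.

We follow (\ref{finite}) instead and treat the two characters differently. Only $\beta$ is approximated by kernels, while $\alpha$ is approximated by matrix coefficients $h\mapsto\langle T_hw,w\rangle$. The products of the approximants are integrals of matrix coefficients and have compact support in $D$. So nothing has to be transported back to $D$, and a single limit produces $\mu$ directly on $S$. Moreover, the scheme which supplies $\alpha$ does not need (T2), so the case of two schemes requires no new argument.

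Several ingredients are known. The approximation of characters by convolution squares, and the positivity of the kernels of such squares, are already used in \cite{V4}, \cite{V5}; see also \cite{N} for these kernels in the compact case. Identity (\ref{finite}) is a version for schemes of Fell's absorption principle \cite{Fe}, and of the Gram matrix proof of Schur's theorem. Related arguments for Fourier algebras of hypergroups appear in \cite{M}, \cite{KPC}. Lemmas \ref{approx} and \ref{perron} below are forms of results of Voit \cite{V2}, \cite{V3}. We prove them so that the argument is complete. For the second one we use a comparison of spectral radii of a kind familiar from groups; cf.~\cite{BC}.

The paper is organized as follows. Section 2 contains the facts on commutative hypergroups which we need, and Section 3 those on CAS. In Section 4 we prove the continuous form of (\ref{finite}) and the main result, Theorem \ref{main}. Section 5 treats two schemes and ends with an example which shows that (T2) cannot be omitted. No result of \cite{V5} is used in the proofs of the two theorems.

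\section{Hypergroups}

In this section we fix the notation and prove two lemmas on commutative hypergroups. Our references are \cite{J} and \cite{BH}. We write $M_b$, $M_b^+$, and $M^1$ for the bounded, the bounded positive, and the probability measures on a space.

\begin{definition}
A hypergroup is a locally compact Hausdorff space $D$ with a bilinear, associative, weakly continuous convolution $*$ on $M_b(D)$ as follows. Each $\delta_h*\delta_l$ is a probability measure whose support is compact and depends continuously on $(h,l)$ in the Michael topology. There is an identity $\delta_e$. There is a continuous involution $h\mapsto\bar h$ which reverses convolution products, and $e\in\supp(\delta_h*\delta_l)$ holds exactly for $l=\bar h$.
\end{definition}

From now on $(D,*)$ is commutative and second countable. We put $f(h*l):=\int f\,d(\delta_h*\delta_l)$. A bar over a function denotes complex conjugation.

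\begin{deffacts}\label{facts}
\begin{enumerate}
\item[\rm(1)] There is a Haar measure $\omega$. It has support $D$, is invariant under the involution, and satisfies
\begin{equation}\label{haar}
\int_D f(h*l)\,g(l)\,d\omega(l)=\int_D f(l)\,g(\bar h*l)\,d\omega(l)\qquad(f\in C_c(D),\ g\in C_b(D)).
\end{equation}
With $f*g(h):=\int f(h*\bar l)g(l)\,d\omega(l)$ and $f^*(h):=\overline{f(\bar h)}$, the map $f\mapsto f\omega$ embeds $L^1(D)$ as a $*$-subalgebra of $M_b(D)$, and $C_c(D)$ is a $*$-subalgebra of $L^1(D)$. If $\supp g$ shrinks to $e$, then so does $\supp(g*g^*)$.

\item[\rm(2)] A character is a nonzero $\gamma\in C_b(D)$ with $\gamma(h*\bar l)=\gamma(h)\overline{\gamma(l)}$ for all $h,l\in D$. It satisfies $|\gamma|\le\gamma(e)=1$. Under locally uniform convergence the characters form a locally compact metrizable space $\hat D$.

\item[\rm(3)] For $f\in L^1(D)$ and $\mu\in M_b^+(\hat D)$ put
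$$\hat f(\gamma):=\int_D f\bar\gamma\,d\omega,\qquad \check\mu(h):=\int_{\hat D}\gamma(h)\,d\mu(\gamma).$$
The map $f\mapsto\hat f$ is a $*$-homomorphism into $C_0(\hat D)$. The function $\check\mu$ is continuous and determines $\mu$. It is positive definite, i.e., all matrices $(\check\mu(h_i*\bar h_j))_{i,j}$ are positive semidefinite. Fubini's theorem and (\ref{haar}) give, respectively,
\begin{align}
\int_D f\,\overline{\check\mu}\,d\omega&=\int_{\hat D}\hat f\,d\mu &&(f\in L^1(D)),\label{pairing}\\
\int_D f(h*l)\,\overline{\gamma(l)}\,d\omega(l)&=\gamma(h)\hat f(\gamma) &&(f\in C_c(D)).\label{translate}
\end{align}

\item[\rm(4)] (Plancherel theorem) There is a unique positive Radon measure $\rho$ on $\hat D$ such that $f\mapsto\hat f$ extends from $C_c(D)$ to a unitary map of $L^2(D,\omega)$ onto $L^2(\hat D,\rho)$. Its support $S$ is invariant under complex conjugation. Parseval's identity and (\ref{translate}) yield
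\begin{equation}\label{square}
k*k^*(h)=\int_D k(h*l)\,\overline{k(l)}\,d\omega(l)=\int_S\gamma(h)\,|\hat k(\gamma)|^2\,d\rho(\gamma)\qquad(k\in C_c(D)).
\end{equation}

\item[\rm(5)] Exactly one character in $S$ is strictly positive \cite{V1}. It is denoted by $\alpha_0$.
\end{enumerate}
\end{deffacts}

We say that $\psi\in C_c(D)$ is \emph{of positive type} if $\int\psi\,\overline{k*k^*}\,d\omega\ge0$ for all $k\in C_c(D)$. A sequence of functions converges \emph{boundedly} if it is uniformly bounded and converges pointwise.

\begin{lemma}\label{approx}
\begin{enumerate}
\item[\rm(1)] For each $\alpha\in S$ there are $k_n\in C_c(D)$ with $\|k_n\|_2=1$ and $k_n*k_n^*\to\alpha$ boundedly.
\item[\rm(2)] If functions $\psi_n\in C_c(D)$ of positive type converge boundedly to a continuous function $\varphi$, then $\varphi=\check\mu$ for some $\mu\in M_b^+(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
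(1) Take a decreasing base $(U_n)$ of relatively compact open neighborhoods of $\alpha$. Then $0<\rho(U_n)<\infty$. By the Plancherel theorem there are $k_n\in C_c(D)$ with $\|k_n\|_2=1$ and $\|\hat k_n-\rho(U_n)^{-1/2}\mathbf 1_{U_n}\|_2\to0$. The probability measures $|\hat k_n|^2\rho$ then tend weakly to $\delta_\alpha$, and (\ref{square}) gives the claim.

(2) Let $|\psi_n|\le C$ for all $n$. Part (1) and the definition of positive type show that $\hat\psi_n\ge0$ on $S$. If $k\in C_c(D)$ is a probability density, then so is $k*k^*$, whence
$$\int_S\hat\psi_n\,|\hat k|^2\,d\rho=\int_D\psi_n\cdot(k*k^*)\,d\omega\le C.$$
As $\supp k$ shrinks to $e$, we have $\hat k\to1$ pointwise. By Fatou's lemma, the positive measures $\hat\psi_n\rho$ thus have mass at most $C$. Let $\mu\in M_b^+(S)$ be a weak-$*$ cluster point of them. For $f\in C_c(D)$, Parseval's identity and (\ref{pairing}) give
$$\int_D f\bar\varphi\,d\omega=\lim_n\int_D f\bar\psi_n\,d\omega=\lim_n\int_S\hat f\,\hat\psi_n\,d\rho=\int_S\hat f\,d\mu=\int_D f\,\overline{\check\mu}\,d\omega.$$
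Hence $\varphi=\check\mu$.
\end{proof}

The next lemma is needed only for the last assertion of Theorem \ref{main}.

\begin{lemma}\label{perron}
If $\mu\in M^1(S)$ satisfies $\check\mu\ge0$, then $\alpha_0\in\supp\mu$.
\end{lemma}

\begin{proof}
Fix a strictly positive $f\in L^1(D)$ and put $r:=\max_S|\hat f|>0$. We first show that the maximum is attained only at $\alpha_0$. Let $\gamma\in S$ with $|\hat f(\gamma)|=r$, and choose $k_n$ for $\gamma$ as in Lemma \ref{approx}(1). By (\ref{square}) and (\ref{pairing}),
$$r\le\int_D f\,|\gamma|\,d\omega=\lim_n\int_D f\,|k_n*k_n^*|\,d\omega\le\sup_n\int_D f\cdot(|k_n|*|k_n|^*)\,d\omega\le r.$$
Thus $|\int f\bar\gamma\,d\omega|=\int f|\gamma|\,d\omega$, which together with $\gamma(e)=1$ forces $\gamma\ge0$. As $e\in\supp(\delta_h*\delta_{\bar h})$, we even have $\gamma(h)^2=\gamma(h*\bar h)>0$ for all $h$. So $\gamma=\alpha_0$.

Since $\check\mu\ge0$ is continuous with $\check\mu(e)=1$, there is a nonzero $g\ge0$ in $C_c(D)$ with $g*g^*\le\check\mu$. Integrate this inequality against the $n$-th convolution power of $f*f^*$, which is nonnegative. By (\ref{square}) and (\ref{pairing}),
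$$\int_S|\hat f|^{2n}\,|\hat g|^2\,d\rho\le\int_S|\hat f|^{2n}\,d\mu\qquad(n\in\mathbb N).$$
Now $\hat g(\alpha_0)>0$, so $\alpha_0\in\supp(|\hat g|^2\rho)$. Taking $2n$-th roots and letting $n\to\infty$, we get $r\le\sup_{\supp\mu}|\hat f|$. This supremum is attained because $\hat f\in C_0(\hat D)$. By the first step it is attained at $\alpha_0$.
\end{proof}

\section{Continuous association schemes}

We next state Definitions 4.2 and 5.1(2) of \cite{V5} in the commutative case, and draw some immediate consequences.

\begin{definition}\label{cas}
Let $X,D$ be second countable locally compact spaces. Let $K_h(x,\cdot)$, for $h\in D$ and $x\in X$, be probability measures on $X$ such that
$$T_hu(x):=\int_X u(y)\,K_h(x,dy)$$
is continuous in $(x,h)$ for every $u\in C_b(X)$. Then $(X,D,K)$ is a \emph{commutative CAS} if:
\begin{enumerate}
\item[\rm(1)] The support of $K_h(x,\cdot)$ is compact and depends continuously on $(x,h)$ in the Michael (or Hausdorff) topology.
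\item[\rm(2)] For all $x,y\in X$ there is exactly one $h=:\pi(x,y)$ with $y\in\supp K_h(x,\cdot)$, and $\pi:X\times X\to D$ is continuous.
\item[\rm(3)] There is a commutative hypergroup $(D,*)$ such that $T_e$ is the identity and $T_hT_lu(x)=\int_D T_mu(x)\,d(\delta_h*\delta_l)(m)$ for all $h,l\in D$, $x\in X$, $u\in C_b(X)$.
\item[\rm(4)] There is a positive Radon measure $\omega_X$ with support $X$ such that $\langle T_hu,v\rangle=\langle u,T_{\bar h}v\rangle$ for all $h\in D$ and $u,v\in C_c(X)$, where $\langle u,v\rangle:=\int_X u\bar v\,d\omega_X$.
\end{enumerate}
For $f\in C_c(D)$ put $T_fu(x):=\int_D T_hu(x)f(h)\,d\omega(h)$. The scheme has \emph{property (T2)} if, for suitable normalizations of $\omega$ and $\omega_X$,
$$T_fu(x)=\int_X f(\pi(x,y))\,u(y)\,d\omega_X(y)\qquad(f\in C_c(D),\ u\in C_c(X),\ x\in X).$$
\end{definition}

\begin{lemma}\label{basic}
Let $(X,D,K)$ be a commutative CAS.
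\begin{enumerate}
\item[\rm(1)] $\pi(y,x)=\overline{\pi(x,y)}$ for all $x,y\in X$.
\item[\rm(2)] For compact sets $C\subset X$ and $L\subset D$, the set of all $x\in X$ with $\pi(x,y)\in L$ for some $y\in C$ is compact.
\item[\rm(3)] The $T_h$ and $T_f$ are commuting operators on $C_c(X)$ with $T_fT_k=T_{f*k}$ and $\langle T_fu,v\rangle=\langle u,T_{f^*}v\rangle$ for $f,k\in C_c(D)$ and $u,v\in C_c(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $h:=\pi(x,y)$, and take $u,v\ge0$ in $C_c(X)$ with $u(x),v(y)>0$. Then $T_hv(x)>0$, so $\langle v,T_{\bar h}u\rangle=\langle T_hv,u\rangle>0$. Hence $\pi(y',x')=\bar h$ for some $y'\in\supp v$ and $x'\in\supp u$. Now shrink the supports and use the continuity of $\pi$.

(2) By (1), the set is the union of the supports of $K_{\bar h}(y,\cdot)$ over $(y,h)\in C\times L$. By axiom \ref{cas}(1), this is the union of a compact family of compact sets, and so it is compact \cite[2.5F]{J}.

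(3) Part (2) shows that $T_hu$ and $T_fu$ have compact support. The rest follows by integrating the axioms \ref{cas}(3) and (4).
\end{proof}

\section{Positive definite functions}

Let $(X,D,K)$ be a commutative CAS. For $u\in C_c(X)$ we consider the matrix coefficient
\begin{equation}\label{coeff}
c_u(h):=\langle T_hu,u\rangle=\int_X\int_X\overline{u(x)}\,u(y)\,K_h(x,dy)\,d\omega_X(x)\qquad(h\in D).
\end{equation}
It is continuous and vanishes outside $\pi(\supp u\times\supp u)$, so $c_u\in C_c(D)$. The first lemma provides a substitute for the eigenvector $w$ in (\ref{finite}). It does not require (T2).

\begin{lemma}\label{coefficients}
\begin{enumerate}
\item[\rm(1)] Every $c_u$ is of positive type.
\item[\rm(2)] For each $\alpha\in S$ there are $w_n\in C_c(X)$ with $c_{w_n}\to\alpha$ boundedly.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\in C_c(D)$, $a:=k*k^*$, and $w:=T_{\bar k}u$. Lemma \ref{basic}(3) and axiom \ref{cas}(3) give
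\begin{equation}\label{smooth}
c_w(h)=\langle T_hT_{\bar a}u,u\rangle=\int_D c_u(h*l)\,\overline{a(l)}\,d\omega(l).
\end{equation}
For $h=e$ the left side is $\langle w,w\rangle\ge0$, which proves (1).

For (2), recall that $\pi(x,x)=e$. So we can choose a nonzero $u\ge0$ in $C_c(X)$ whose support is so small that $\operatorname{Re}\alpha>0$ on $\supp c_u$. Since $c_u\ge0$ and $c_u(e)>0$, we have $\hat c_u(\alpha)\ne0$. Take $k_n$ as in Lemma \ref{approx}(1) and put $w_n:=T_{\bar k_n}u$. By (\ref{smooth}) and (\ref{haar}) we have $|c_{w_n}|\le\|c_u\|_1$. By dominated convergence and (\ref{translate}),
$$c_{w_n}(h)\longrightarrow\int_D c_u(h*l)\,\overline{\alpha(l)}\,d\omega(l)=\hat c_u(\alpha)\,\alpha(h).$$
Setting $h=e$ shows that $\hat c_u(\alpha)>0$. After rescaling $u$, this constant is $1$.
\end{proof}

The second lemma provides the Gram representation.

\begin{lemma}\label{gram}
Assume (T2). Let $g\in C_c(D)$, and put $b:=g*g^*$ and $g_z(x):=g(\pi(z,x))$. Then
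$$b(\pi(x,y))=\int_X\overline{g_z(x)}\,g_z(y)\,d\omega_X(z)\qquad\text{for all }x,y\in X.$$
\end{lemma}

\begin{proof}
Fix $x$. By Lemma \ref{basic}(2) the integral extends over a fixed compact set, so both sides are continuous in $y$. By Lemma \ref{basic}(1), $\overline{g_z(x)}=g^*(\pi(x,z))$. Therefore, by (T2), integration of the two sides against $u(y)\,d\omega_X(y)$ with $u\in C_c(X)$ gives $T_bu(x)$ and $T_{g^*}T_gu(x)$, respectively. These are equal by Lemma \ref{basic}(3). As $\omega_X$ has support $X$, the claim follows.
\end{proof}

We can now prove Theorem 6.9 of \cite{V5}.

\begin{theorem}\label{main}
Let $(X,D,K)$ be a commutative CAS with property (T2), and let $\alpha,\beta\in S$. Then $\alpha\beta$ is positive definite on $(D,*)$. It is the inverse Fourier transform of exactly one measure $\delta_\alpha\hat*\delta_\beta\in M^1(\hat D)$, and
$$\supp(\delta_\alpha\hat*\delta_\beta)\subset S,\qquad\alpha_0\in\supp(\delta_\alpha\hat*\delta_{\bar\alpha}).$$
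\end{theorem}

\begin{proof}
Let $w\in C_c(X)$, and let $g$, $b$, $g_z$ be as in Lemma \ref{gram}. The function $(z,x)\mapsto g_z(x)w(x)$ lies in $C_c(X\times X)$ by Lemma \ref{basic}(2), which justifies the uses of Fubini's theorem below. On the support of $K_h(x,\cdot)$ we have $b(h)=b(\pi(x,y))$. Hence (\ref{coeff}) and Lemma \ref{gram} give
\begin{equation}\label{key}
\begin{split}
b(h)\,c_w(h)&=\int_X\int_X b(\pi(x,y))\,\overline{w(x)}\,w(y)\,K_h(x,dy)\,d\omega_X(x)\\
&=\int_X c_{g_zw}(h)\,d\omega_X(z).
\end{split}
\end{equation}
Each $c_{g_zw}$ is of positive type by Lemma \ref{coefficients}(1). So $b\,c_w\in C_c(D)$ is of positive type.

By Lemmas \ref{approx}(1) and \ref{coefficients}(2), there are such $b_n$ and $w_n$ with $b_n\to\beta$ and $c_{w_n}\to\alpha$ boundedly. Lemma \ref{approx}(2), applied to $b_nc_{w_n}$, yields $\mu\in M_b^+(S)$ with $\check\mu=\alpha\beta$. Its mass is $\alpha(e)\beta(e)=1$. Uniqueness and positive definiteness follow from \ref{facts}(3). For $\beta=\bar\alpha$ we have $\check\mu=|\alpha|^2\ge0$, so $\alpha_0\in\supp\mu$ by Lemma \ref{perron}.
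\end{proof}

\section{Two CAS on the same spaces}

Now let $(X,D,K)$ and $(X,D,\tilde K)$ be commutative CAS with the same map $\pi$. A tilde marks the objects which belong to the second scheme. The two hypergroups have the same identity $e=\pi(x,x)$. The following result is Theorem 7.1 of \cite{V5}.

\begin{theorem}\label{two}
Assume that $(X,D,K)$ has property (T2), and let $\tilde\alpha\in\tilde S$ and $\beta\in S$. Then $\tilde\alpha\beta$ is positive definite on $(D,\tilde*)$, and $\tilde\alpha\beta=\check\mu$ for exactly one $\mu\in M^1(\tilde S)$.
\end{theorem}

\begin{proof}
Form $b=g*g^*$ and $g_z$ in the first scheme, and the coefficients $\tilde c_w$ in the second. Since $\pi(x,y)=h$ on the support of $\tilde K_h(x,\cdot)$ as well, Lemma \ref{gram} gives
$$b(h)\,\tilde c_w(h)=\int_X\int_X b(\pi(x,y))\,\overline{w(x)}\,w(y)\,\tilde K_h(x,dy)\,d\tilde\omega_X(x)=\int_X\tilde c_{g_zw}(h)\,d\omega_X(z)$$
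exactly as in (\ref{key}). By Lemma \ref{coefficients}(1) for $\tilde K$, the function $b\,\tilde c_w$ is thus of positive type on $(D,\tilde*)$. Choose $b_n\to\beta$ by Lemma \ref{approx}(1) for $(D,*)$, and $\tilde c_{w_n}\to\tilde\alpha$ by Lemma \ref{coefficients}(2) for $\tilde K$. Then Lemma \ref{approx}(2) for $(D,\tilde*)$ yields $\mu\in M_b^+(\tilde S)$ with $\check\mu=\tilde\alpha\beta$. Evaluation at $e$ and \ref{facts}(3) complete the proof.
\end{proof}

\begin{remark}
Property (T2) enters only through Lemma \ref{gram}, but it cannot be omitted from Theorem \ref{main}. The following example, which is not needed above, uses the deformations of \cite[Sections 8 and 9]{V5}.

Let the group $H$ of signed permutations act on $X=\mathbb R^7$, and let $(X,D,K)$ be the orbit scheme. Here $S$ consists of the $H$-averages of the characters of $\mathbb R^7$. The $H$-average of $x\mapsto e^{x_1}$ is $\theta(x)=\frac17\sum_{i=1}^7\cosh x_i$. By Proposition 8.8 and Lemma 9.2 of \cite{V5}, the kernels
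$$\tilde K_h(x,dy):=\theta(h)^{-1}e^{y_1-x_1}K_h(x,dy)$$
form a commutative CAS, and $\tilde S=\{\gamma/\theta:\ \gamma\in S\}$ by \cite{V1}. In particular, $1/\theta\in\tilde S$.

Suppose that $1/\theta^2=\check\mu$ with $\mu\in M^1(\tilde S)$. Then $1/\theta$ is a mixture of elements of $S$, hence positive definite on $\mathbb R^7$; compare \cite[Lemma 9.4]{V5}. Its restriction $t\mapsto7/(6+\cosh t)$ to a coordinate axis is then the smooth characteristic function of a probability measure on $\mathbb R$. So its Taylor coefficient at $t^4$ is $1/24$ times a fourth moment. This is impossible, since that coefficient equals $\frac1{196}-\frac1{168}<0$.
\end{remark}

\end{document}
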